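\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\xc}{\mathrm{xc}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of a tight bound\\ on the extension complexity of scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tiwary, Verdugo and Wiese showed that the assignment formulation of makespan
minimization on identical machines has extension complexity
$2^{\Omega(n/\log n)}$, already for instances with $O(n)$ jobs and machines,
job sizes 1 and 2, and optimal makespan 2. Their proof passes through a chain of
reductions and rests on a deep lower bound for independent set polytopes.
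We give a short proof from first principles, which also improves the bound to
the optimal $2^{\Omega(n)}$. We observe that one face of the scheduling
polyhedron projects onto the matching polytope of a complete graph. Then we
prove Rothvoss's exponential bound for that polytope directly, by a count on
five vertices and an averaging argument. The only tools are linear programming
duality and Jensen's inequality.
\end{abstract}

\section{Introduction}

A polyhedron with many facets can sometimes be obtained from one with few.
An {\em extended formulation} of a polyhedron $P$ is a polyhedron $Q$, given by
linear equations and inequalities, together with a linear map that sends $Q$
onto $P$. The {\em extension complexity} $\xc(P)$ is the least number of
inequalities in such a formulation. Adding equations costs nothing, so passing
to a face or to a linear image never increases the extension complexity.

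This paper concerns the problem $P||C_{\max}$. An instance consists of a set $J$
of jobs with sizes $p_j\in\mathbb{N}$ and a set $M$ of identical machines.
A {\em schedule} places every job on one machine. Its {\em makespan} is the
largest total size placed on a machine, and $\OPT(J,M)$ is the smallest possible
makespan. When all sizes are 1 or 2, a greedy algorithm finds an optimal
schedule. Tiwary, Verdugo and Wiese~\cite{TVW} discovered that even in this case
the natural formulation of the problem has superpolynomial extension complexity.

\subsection{Our Contribution}

In the {\em assignment integer program}, the variable $x_{ij}$ records whether
job $j$ runs on machine $i$, and one minimizes $T$ subject to
\begin{alignat}{2}
\sum_{i\in M}x_{ij} &= 1 &&\quad\text{for all } j\in J,\label{eq:ip1}\\
\sum_{j\in J}p_jx_{ij} &\le T &&\quad\text{for all } i\in M,\\
x_{ij} &\in\{0,1\} &&\quad\text{for all } i\in M,\ j\in J.\label{eq:ip3}
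\end{alignat}
Let $P(J,M)$ be the convex hull of its solutions $(x,T)$.

\medskip
\noindent{\it A tight lower bound.}
The main theorem of~\cite{TVW} provides instances with $O(n)$ jobs and machines,
sizes in $\{1,2\}$ and optimal makespan 2 for which
$\xc(P(J,M))\ge 2^{\Omega(n/\log n)}$. We prove the same statement with the
bound $2^{\Omega(n)}$. This matches the upper bound given in~\cite{TVW}, up to
the constant in the exponent.

\medskip
\noindent{\it A direct reduction.}
For every vertex $v$ of a complete graph we take a machine, a short job and a
long job, and we require that the machine runs one of these two jobs. If the
makespan is 2, then the short job of $v$ can move to the machine of another
vertex $u$ only by pairing up with the short job of $u$. These pairs form a
matching, and they can be read off linearly from $x$.

\medskip
\noindent{\it A short proof for the matching polytope.}
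We could finish by quoting Rothvoss's theorem~\cite{Rothvoss}, but that would
only move the difficulty elsewhere, so we prove it. An extended formulation
with $N$ inequalities splits the slack of every odd-set inequality into $N$
nonnegative terms. A count on five vertices shows that this splitting must
change noticeably when a single edge is toggled (Lemma~\ref{lem:five}).
It can do so for a constant fraction of $n$ independent edges only if $N$ is
exponential in $n$ (Lemma~\ref{lem:avg}).

\subsection{Related work}

\noindent{\it Scheduling.}
The proof in~\cite{TVW} starts from a theorem of G\"o\"os, Jain and
Watson~\cite{GJW} on independent set polytopes, which is proved with lifted
Tseitin formulas, routing in expanders and information complexity. It then moves
to 2-SAT, to 2-SAT with bounded occurrences and, using a reduction
from~\cite{EKS}, to restricted assignment. We need none of these steps, but we
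keep the idea from~\cite{TVW} of imposing side conditions by passing to a face.
The matching polytope also appears in~\cite{TVW}, in the lower bound for the
configuration integer program. That program has a variable for each machine and
each pair of unit jobs, whereas no variable of the assignment program refers to
two jobs.

\medskip
\noindent{\it The matching polytope.}
The link between extended formulations and nonnegative factorizations is due to
Yannakakis~\cite{Yannakakis}. The exponential bound for matchings is due to
Rothvoss~\cite{Rothvoss}, and so is the strategy that we follow: hide a small
core in a random partition, in the manner of Razborov~\cite{Razborov}, and show
that entries of larger slack are over-covered. Braun and Pokutta~\cite{BP} gave
an information-theoretic proof that treats the whole factorization as a
probability distribution, as we do; see also the book~\cite{RY}. Closest to our
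argument is that of Sinha~\cite[Section~2.2]{Sinha}, who compares cuts with three
and five crossing edges through an intersecting family on five points. This is
the count behind Lemma~\ref{lem:five}. Lemma~\ref{lem:avg} is a standard kind of
estimate, usually derived from entropy and Pinsker's inequality. We derive it
from the familiar bound on an expected maximum, often called Massart's
lemma~\cite{Massart}.

Two choices make our version short. We allow matchings that are not perfect, so
that every block of the partition is a single edge. We also average the factors
over the blocks before comparing them, so that one pointwise inequality replaces
the case distinctions between good and bad partitions.

\section{Extension complexity: Lower bound}

Our goal is the following strengthening of \cite[Theorem~1]{TVW}.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there is an instance $(J,M)$ of $P|p_j\in\{1,2\}|C_{\max}$
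with $8n+2$ jobs, $8n+2$ machines and $\OPT(J,M)=2$ such that
$\xc(P(J,M))\ge\exp(n/200)$.
\end{theorem}

Fix a set $V$ of $4n+1$ vertices. An {\em edge} is a two-element subset of $V$.
We write $E(U)$ for the set of edges inside $U\subseteq V$, and $V(D)$ for the
set of endpoints of a set $D$ of edges. Let $\Match(V)\subseteq\mathbb{R}^{E(V)}$
be the convex hull of the characteristic vectors of all matchings, perfect or
not. We first prove Rothvoss's theorem in the following form.

\begin{theorem}\label{thm:matching}
$\xc(\Match(V))\ge\exp(n/200)$.
\end{theorem}

\subsection{The matching polytope}

\noindent{\it Factorization.}
For a set $U\subseteq V$ of odd size and a matching $Y$, let
\[
S(U,Y)=\frac{|U|-1}{2}-|Y\cap E(U)|.
\]
Consider an extended formulation $Q$ of $\Match(V)$ with linear map $\pi$ and
inequalities $h_r(z)\ge0$ for $r\in[N]=\{1,\ldots,N\}$. We recall the argument
of~\cite{Yannakakis}. For odd $U$, the affine function
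$\frac{|U|-1}{2}-\sum_{e\in E(U)}\pi(z)_e$ has minimum $0$ on $Q$. By linear
programming duality, it agrees on $Q$ with $\sum_r f_r(U)h_r(z)$ for some
multipliers $f_r(U)\ge0$. For each matching $Y$, pick a point $z_Y\in Q$ that is
mapped to the characteristic vector of $Y$, and put $g_r(Y)=h_r(z_Y)\ge0$. Then
\begin{equation}\label{eq:fact}
S(U,Y)=\sum_{r=1}^N f_r(U)\,g_r(Y).
\end{equation}

\noindent{\it Restriction to five vertices.}
A {\em frame} $(C,A,B)$ consists of a set $C$ of five vertices and two disjoint
sets $A$ and $B$ of $n-1$ edges each, such that $A\cup B$ is a perfect matching
of $V\setminus C$. Given a frame, an odd set $X\subseteq C$ and a matching
$Z\subseteq E(C)$, define
\[
F_r(X)=\E_{A'}\,f_r\big(X\cup V(A')\big),\qquad
G_r(Z)=\E_{B'}\,g_r\big(Z\cup A\cup B'\big),
\]
where $A'\subseteq A$ and $B'\subseteq B$ are independent uniformly random
subsets. We always have $S(X\cup V(A'),Z\cup A\cup B')=S(X,Z)$. Indeed, each edge
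of $A'$ adds two vertices to the odd set and one matching edge inside it, while
the other edges of $A\cup B'$ do not meet the odd set. Averaging~\eqref{eq:fact}
therefore gives
\begin{equation}\label{eq:local}
\sum_{r=1}^N F_r(X)\,G_r(Z)=S(X,Z).
\end{equation}
For edges $e,e'\in E(C)$ with $e\cap e'=\emptyset$, the values that we need are
\[
S(C,\emptyset)=2,\qquad
S(C\setminus e,\{e\})=S(C,\{e\})=S(C\setminus e,\emptyset)=1,\qquad
S(C\setminus e,\{e'\})=0.
\]
In particular, each $e\in E(C)$ yields three probability vectors on $[N]$:
\[
\mu_e=\big(F_r(C\setminus e)\,G_r(\{e\})\big)_r,\qquad
\mu_e^A=\big(F_r(C)\,G_r(\{e\})\big)_r,\qquad
\mu_e^B=\big(F_r(C\setminus e)\,G_r(\emptyset)\big)_r.
\]
We compare probability vectors in total variation distance,
$d(\mu,\nu)=\frac12\sum_r|\mu_r-\nu_r|=\sum_r(\mu_r-\nu_r)^+$, where
$t^+=\max\{t,0\}$. Put $\alpha_e=d(\mu_e,\mu_e^A)$ and
$\beta_e=d(\mu_e,\mu_e^B)$.

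\begin{lemma}\label{lem:five}
Every frame satisfies $\sum_{e\in E(C)}(\alpha_e+\beta_e)\ge2$.
\end{lemma}

\begin{proof}
Fix $r$ and abbreviate $F=F_r(C)$, $G=G_r(\emptyset)$, $F_e=F_r(C\setminus e)$
and $G_e=G_r(\{e\})$. If $e$ and $e'$ are disjoint, then $F_eG_{e'}=0$
by~\eqref{eq:local}. So the edges $e$ with $F_eG_e>0$ intersect pairwise. They
form a star or a triangle in $C$, and hence there are at most four of them.
Each satisfies
\[
F_eG_e=\min\{F,F_e\}\,G_e+(F_e-F)^+G_e
\le FG+F_e(G_e-G)^+ +(F_e-F)^+G_e.
\]
Consequently,
\[
\sum_{e\in E(C)}F_eG_e\le 4FG+\sum_{e\in E(C)}
\Big((F_eG_e-FG_e)^+ +(F_eG_e-F_eG)^+\Big).
\]
Now sum over $r$. Since $C$ contains ten edges, \eqref{eq:local} turns this into
$10\le4\cdot2+\sum_e(\alpha_e+\beta_e)$.
\end{proof}

\noindent{\it Averaging.}
The next lemma says that a probability vector with few entries cannot depend
strongly on many independent bits.

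\begin{lemma}\label{lem:avg}
Let $L$ be a set of size $n$, and let $q(D)$ be a probability vector on $[N]$ for
each $D\subseteq L$. For $e\in L$, let $q^{+e}$ and $q^{-e}$ be the averages of
$q(D)$ over the sets with $e\in D$ and with $e\notin D$, respectively. Then
\[
\frac1n\sum_{e\in L}d(q^{+e},q^{-e})\le\sqrt{\frac{2\ln N}{n}}.
\]
\end{lemma}

\begin{proof}
Choose $D$ uniformly, and let $\xi_e=1$ if $e\in D$ and $\xi_e=-1$ otherwise.
Then $q^{+e}_r-q^{-e}_r=2\,\E[\xi_e\,q_r(D)]$. Let $\sigma_{re}\in\{-1,1\}$ be the
sign of this number, chosen arbitrarily if it is zero, and put
$H_r=\sum_{e\in L}\sigma_{re}\xi_e$. We obtain
\[
\sum_{e\in L}d(q^{+e},q^{-e})=\E\sum_{r}q_r(D)H_r\le\E\max_r H_r.
\]
Each $H_r$ is a sum of $n$ independent uniform signs. For $\lambda>0$, Jensen's
inequality thus gives
\[
\exp\big(\lambda\,\E\max_r H_r\big)\le\sum_r\E\exp(\lambda H_r)
=N(\cosh\lambda)^n\le N\exp(n\lambda^2/2).
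\]
Hence $\E\max_rH_r\le\inf_{\lambda>0}\big(\frac{\ln N}{\lambda}+\frac{n\lambda}{2}\big)
=\sqrt{2n\ln N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Choose a frame $(C,A,B)$ and then an edge $e\in E(C)$, both uniformly at random,
and let $W=C\setminus e$. Equivalently, $W$ is a uniformly random set of three
vertices, and a uniformly random perfect matching of $V\setminus W$ is split
uniformly at random into parts $\{e\}$, $A$, $B$ of sizes $1$, $n-1$, $n-1$.
By Lemma~\ref{lem:five} we have $\E[\alpha_e+\beta_e]\ge1/5$.

To bound $\E\,\alpha_e$, condition on $W$, $B$ and $L=A\cup\{e\}$. Then $e$ is
uniform in $L$. For $D\subseteq L$ define
\[
q_r(D)=f_r\big(W\cup V(D)\big)\cdot\E_{B'}\,g_r(L\cup B').
\]
The function $q$ does not depend on which edge of $L$ is $e$. Each $q(D)$ is a
probability vector by~\eqref{eq:fact}, because $S(W\cup V(D),L\cup B')=1$. The
second factor equals $G_r(\{e\})$. The first factor averages to $F_r(C)$ over the
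sets containing $e$, and to $F_r(C\setminus e)$ over the other sets. Thus
$q^{+e}=\mu_e^A$ and $q^{-e}=\mu_e$, and Lemma~\ref{lem:avg} yields
$\E\,\alpha_e\le\sqrt{2\ln N/n}$.

To bound $\E\,\beta_e$, condition instead on $W$, $A$ and $L=B\cup\{e\}$. Again
$e$ is uniform in $L$, and we define
\[
q_r(D)=\E_{A'}\,f_r\big(W\cup V(A')\big)\cdot g_r(A\cup D).
\]
Each $q(D)$ is a probability vector because $S(W\cup V(A'),A\cup D)=1$. This time
$q^{+e}=\mu_e$ and $q^{-e}=\mu_e^B$, so $\E\,\beta_e\le\sqrt{2\ln N/n}$.

Altogether $1/5\le2\sqrt{2\ln N/n}$, that is, $\ln N\ge n/200$.
\end{proof}

\subsection{Reduction from matching to scheduling}

\noindent{\it Construction.}
For each $v\in V$ the instance $(J,M)$ has a short job $s_v$ of size 1, a long
job $\ell_v$ of size 2, a machine $v$ and a spare machine $v'$. This makes $8n+2$
jobs and $8n+2$ machines. Giving every job its own machine shows that
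$\OPT(J,M)=2$.

\medskip
\noindent{\it The face.}
The inequality $T\ge2$ is valid for $P(J,M)$. On the face $T=2$ the inequalities
$x_{v,s_v}+x_{v,\ell_v}\le1$ are valid, since the two jobs have total size 3.
Hence
\[
P'=\big\{(x,T)\in P(J,M):\ T=2\text{ and }x_{v,s_v}+x_{v,\ell_v}=1
\text{ for all }v\in V\big\}
\]
is a face of $P(J,M)$. It is the convex hull of the points $(x,2)$ where $x$ is
a schedule of makespan 2 in which every machine $v\in V$ runs $s_v$ or $\ell_v$.
We call such schedules {\em anchored}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the linear map given by
\[
y_{\{u,v\}}=x_{u,s_v}+x_{v,s_u}\qquad\text{for all }\{u,v\}\in E(V)
\]
sends $P'$ onto $\Match(V)$.

Take an anchored schedule in which $s_v$ runs on a machine
$u\in V\setminus\{v\}$. Machine $u$ has no room for $\ell_u$, so it runs $s_u$
and is full. Machine $v$ does not run $s_v$, so it runs $\ell_v$ and is full.
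Therefore $y_{\{u,v\}}=1$, and $y$ vanishes on every other edge that meets $u$
or $v$. It follows that $y$ is the characteristic vector of a matching.

Conversely, take a matching $Y$. For each of its edges, name the endpoints $u$
and $v$ in either order, put $s_u$ and $s_v$ on machine $u$, and put $\ell_v$ on
machine $v$. For each unmatched vertex $w$, put $s_w$ on machine $w$. Put every
remaining long job $\ell_w$ on the spare machine $w'$. This schedule is anchored
and is mapped to the characteristic vector of $Y$.

By Theorem~\ref{thm:matching},
$\xc(P(J,M))\ge\xc(P')\ge\xc(\Match(V))\ge\exp(n/200)$.
\end{proof}

\subsection{Extensions}

The proof uses only the optimal schedules. It therefore also removes the
logarithm from \cite[Corollaries~1 and~2]{TVW}.

\begin{corollary}
For the instance of Theorem~\ref{thm:main}, each of the following has extension
complexity at least $\exp(n/200)$:
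\begin{enumerate}
\item[(i)] any polyhedron $R\subseteq P(J,M)$ that contains all optimal solutions
$(x,2)$;
\item[(ii)] the convex hull of any set of schedules $x$ that includes all optimal
ones and has only members of makespan less than $\frac32\OPT(J,M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The face $T=2$ of $P(J,M)$ is the convex hull of the optimal solutions, and $P'$
is a face of it. In (i), it is also the face $T=2$ of $R$. In (ii), every schedule
in the set has makespan less than 3 and is thus optimal, so the convex hull is a
copy of this face.
\end{proof}

Finally, \cite[Theorem~3]{TVW} shows that $\xc(P(J,M))\le2^{O(|J|)}|M|$ for every
instance of $P||C_{\max}$. Together with Theorem~\ref{thm:main}, this shows that
the worst-case extension complexity for $O(n)$ jobs and machines is
$2^{\Theta(n)}$.

\end{document}
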